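\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Derivation of the Asymptotics of Principal Component Projections for Multivariate Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal component analysis (PCA) of the angles of the $k$ largest observations is used to reduce the dimension of multivariate extremes. Drees (2025) showed that the empirical eigenprojections are asymptotically normal at the rate $k^{-1/2}$, and that $k$ times the excess risk converges to a quadratic form in Gaussian variables.

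We derive both limits from two exact matrix identities, each verified in one line. The first is a linear equation for the error of the projection. The second expresses the excess risk through the square of this error. Slutsky's lemma then completes the proof, without contour integrals, perturbation expansions or bounds on their remainders. Multiple eigenvalues and ties among the norms are allowed. The same identities give Drees' bounds in the absence of a spectral gap and his limit theorems for local empirical processes.

\medskip\noindent
\emph{MSC2020:} Primary 62G32; secondary 62H25, 62G20.\\
\emph{Keywords:} excess risk, multivariate regular variation, principal component analysis, reflection, Sylvester equation.
\end{abstract}

\section{Introduction}

An insurer who covers storm damage in many regions needs to know which of them tend to be hit together by the worst storms. Few such storms are on record, so one looks for a small number of directions that capture most of the variation among the largest losses. The version of PCA proposed in \cite{DS21} provides such directions; see \cite{CSW26} for a survey. Its large sample behavior was determined by Drees \cite{D25}. Our aim is a simpler proof of his results.

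\subsubsection*{The setting}

Let $X_1,\ldots,X_n$ be independent copies of a random vector $X\in\R^d$ that is regularly varying with index $\alpha>0$. Put $R=\|X\|$, $\Theta=\omega(X)X$ and $Y=\Theta\Theta^\top$, where the positive scaling function $\omega$ makes $\Theta$ bounded. A subscript $t$ on a moment indicates conditioning on $R>t$, and the subscript $\infty$ refers to the limit model. All we use about this model is that, as $t\to\infty$,
\begin{equation}\label{eq:rv}
 \frac{\P\{R>st\}}{\P\{R>t\}}\to s^{-\alpha}\quad\text{for all } s>0,
\end{equation}
\begin{equation}\label{eq:mom}
 \Sigma(t):=\E_t Y\to\Sigma_\infty:=\E_\infty Y,\qquad \Cov_t(Y)\to\Cov_\infty(Y).
\end{equation}
Regular variation implies \eqref{eq:mom} for $\omega(x)=1/\|x\|$, and for every $\omega$ that is continuous off the origin and homogeneous of order $-1$. For other scalings it is an assumption, on which \cite[Section 2]{D25} relies as well.

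Let $k=k_n\to\infty$ with $k/n\to0$. Write $t_n$ for the $(1-k/n)$-quantile of $R$, $\hat t_n$ for the $(k+1)$th largest of $R_1,\ldots,R_n$, and $K$ for the number of $R_i$ above $\hat t_n$. Thus $K=k$ unless there are ties. Define
\[
 \Sigma_n:=\Sigma(t_n),\qquad
 \hat\Sigma_n:=\frac1K\sum_{i:\,R_i>\hat t_n}Y_i,\qquad
 \Delta_n:=\hat\Sigma_n-\Sigma_n,
\]
with $\hat\Sigma_n:=0$ if $K=0$. On the set $\PP_p$ of orthogonal projections of rank $p\in\{1,\ldots,d-1\}$, consider
\[
 M_n(Q):=\E_{t_n}\|Q\Theta\|^2=\tr(\Sigma_nQ),\qquad
 \hat M_n(Q):=\frac1k\sum_{i:\,R_i>\hat t_n}\|Q\Theta_i\|^2=\frac Kk\tr(\hat\Sigma_nQ).
\]
An optimal projection $P_n$ maximizes $M_n$, a PCA projection $\hat P_n$ maximizes $\hat M_n$, and the excess risk is $\EE_n:=M_n(P_n)-M_n(\hat P_n)$.

The main theorem of \cite{D25} (Theorem 3.1, with its Corollaries 4.1 and 4.2) gives the joint limit law of the eigenprojections of $\hat\Sigma_n$, centered at those of $\Sigma_n$. If the optimal projection in the limit model is unique, it also gives the limit laws of $k^{1/2}(\hat P_n-P_n)$ and $k\EE_n$. In contrast to classical PCA, the center $\Sigma_n$ moves at an unspecified rate, and a multiple eigenvalue of $\Sigma_\infty$ may split for finite $n$.

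\subsubsection*{Earlier approaches}

Limit theorems for eigenspaces under a fixed distribution go back to \cite{A63,T81,DPR82}. Following \cite{HE15}, Drees writes the projections as contour integrals, expands the resolvent in a Neumann series, bounds the remainder and computes residues. For the excess risk he gives a separate argument based on two lemmas of Rei\ss{} and Wahl \cite{RW20}. One may instead quote the continuous differentiability of eigenprojections and apply the delta method, but the work then lies in the quoted result.

The most elementary route known to us is the projector calculus of \cite{RW20}, which is akin to the divided difference formula for matrix functions \cite[Section V.3]{B97}. It avoids contours by comparing each true eigenvector with each empirical one and dividing by the difference of their eigenvalues. Single eigenvectors need not converge at a multiple eigenvalue, so the terms must be regrouped before one can pass to the limit.

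Among more recent contributions, \cite{EEM25} treats PCA as an M-estimator on the Grassmann manifold and uses Taylor expansions of the risk. Lemma S.3.1 of \cite{S26} expands projections around a moving target by means of Sylvester operators, and \cite{DLH26} uses Schur complements to handle growing dimensions. A central limit theorem for a related method for extremes is given in \cite{QZ26}. These papers also have aims, such as finite sample accuracy, that we do not pursue.

\subsubsection*{Outline of the argument}

We replace each projection $P$ by the reflection $S=2P-I$. Since $S^2=I$, the whole error $\hat P-P$ solves one exact linear equation. Its coefficients converge and its limit is invertible, so the solution converges. The excess risk is exactly a linear function of $(\hat P-P)^2$, so it converges too. No preliminary rate of convergence is needed, there is no remainder to estimate, and no sums over pairs of eigenvectors have to be regrouped. Single eigenspaces and the PCA subspace are covered by the same computation.

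The ingredients have precedents. The linear equation \eqref{eq:lin} is a finite difference form of the equation of Kenney and Laub \cite{KL91} for the derivative of the matrix sign function; see \cite[Chapter 5]{H08}. Exact Sylvester equations of this kind underlie the norm bounds of \cite{DK70} and \cite{L95}. The risk identity \eqref{eq:quad} is a coordinate-free form of the risk decomposition in \cite[Section 2.3]{RW20}. Conditioning on the random threshold is taken from \cite{D25}. Our contribution is to state the two identities for arbitrary commuting reflections and to obtain all the limit theorems by passing to the limit in them.

Section \ref{sec:clt} proves the central limit theorem for $\Delta_n$, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:pca} specializes it to PCA and treats the case without a gap. Section \ref{sec:local} covers the local processes.

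\subsubsection*{Notation}

We write $\ip AB=\tr(AB^\top)$, with norm $\|\cdot\|_{HS}$, and $\|\cdot\|_{op}$ for the operator norm. The eigenvalues of $\Sigma_\infty$, $\Sigma_n$ and $\hat\Sigma_n$ in decreasing order are $\lambda_m$, $\lambda_m^{(n)}$ and $\hat\lambda_m^{(n)}$, $1\le m\le d$. Corresponding orthonormal eigenvectors are $v_m$, $v_m^{(n)}$ and $\hat v_m^{(n)}$.

Besides the spectral theorem, we use two textbook facts on symmetric matrices $A,B$. Their $m$th eigenvalues differ by at most $\|A-B\|_{op}$ (Weyl's inequality). The maximizers of $\ip A\cdot$ on $\PP_p$ are the projections onto the span of the first $p$ vectors of an ordered orthonormal eigenbasis of $A$. The second fact serves only to identify $P_n$ and $\hat P_n$.

\section{Convergence of the empirical moment matrix}\label{sec:clt}

We work under the bias condition of \cite{D25}:
\begin{itemize}
\item[\textbf{(B)}] For some $\varepsilon>0$, \quad $\displaystyle\sup_{|s-1|\le\varepsilon}\|\Sigma(st_n)-\Sigma_n\|_{op}=o(k^{-1/2})$.
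\end{itemize}

\begin{theorem}\label{th:clt}
Under (B), $K/k\to1$ in probability and $k^{1/2}\Delta_n\to U$ weakly, where $U$ is a symmetric centered Gaussian matrix with $\Cov(U)=\Cov_\infty(Y)$.
\end{theorem}

\begin{proof}
Since $\P\{R>t_n\}\le k/n\le\P\{R>st_n\}$ for all $s<1$, \eqref{eq:rv} gives $\P\{R>t_n\}\sim k/n$. Hence the binomial counts $N(s):=\#\{i:R_i>st_n\}$ satisfy $N(s)/k\to s^{-\alpha}$ in probability. For $s>1$ we thus have $N(s)\le k<N(1/s)$ with probability tending to 1, and then $t_n/s<\hat t_n\le st_n$ and $N(s)\le K\le k$. So $\hat t_n/t_n\to1$ and $K/k\to1$ in probability.

Condition on $\II:=\{i:R_i>\hat t_n\}$ and on the observations outside $\II$. The $K$ exceedances are then independent, each with the law of $X$ given $R>t$ at $t=\hat t_n$. This is true also with ties. Indeed, for a fixed set $F$ with $|F|\le k$, the event $\II=F$ says that $\tau:=\max_{i\notin F}R_i$ is attained at least $k+1-|F|$ times outside $F$ and that $R_i>\tau$ for all $i\in F$. On this event $\hat t_n=\tau$.

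Let $Z_n:=K^{1/2}(\hat\Sigma_n-\Sigma(\hat t_n))$. Fix a matrix $T$ and put $\sigma^2(t):=\Var_t\ip TY$. As $Y$ is bounded, the conditional expectation of $\exp(\mathrm i\ip T{Z_n})$ on $\{K>0\}$ is
\[
 \Big(1-\frac{\sigma^2(\hat t_n)}{2K}+O(K^{-3/2})\Big)^K,
\]
with a non-random constant in the $O$-term. It has modulus at most 1 and, by \eqref{eq:mom}, tends to $\exp(-\sigma^2(\infty)/2)$ in probability. Taking expectations shows $Z_n\to U$ weakly. Finally, $k^{1/2}(\Sigma(\hat t_n)-\Sigma_n)\to0$ in probability by (B).
\end{proof}

The following remark compares our formulation with that of \cite{D25}. It is not used in any proof.

\begin{remark}
\begin{enumerate}
\item The empirical matrix in \cite{D25} is $(K/k)\hat\Sigma_n$, and the conditioning argument there presupposes $K=k$. That matrix obeys Theorem \ref{th:clt} if $k-K=o_P(k^{1/2})$, for instance if $R$ has no atoms. (For $\|\Theta\|=1$, taking traces shows that this condition is necessary.) The factor $K/k$ does not change eigenspaces, so the results below concern the same projections as \cite{D25}, with or without ties.

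\item In \cite{D25}, (B) is worded ``for all $s$'', and Remark 2.2 there refers to the supremum over $s$. The supremum is needed: under a pointwise reading the main theorem is false. To see this, let $V$ be uniform on $(0,1)$, let $\xi=\pm1$ with $\E(\xi\mid V)=h(V)$, and put $X=(2,\xi)^\top/(\sqrt5\,V)$ and $\Theta=X/\|X\|$. For integers $j\ge10$ set
\[
 h(v)=1\ \text{ if } |2^jv-1|\le 1/j,\qquad h(v)=-1\ \text{ if } 1/j<|2^jv-1|\le2/j,
\]
and $h=0$ elsewhere. Then $\bar h(v):=\E(\xi\mid V<v)$ vanishes where $h$ does, equals $1-2^{-j}/v$ if $|2^jv-1|\le1/j$, and tends to 0 as $v\downarrow0$. So $X$ is regularly varying, and $\Sigma(t)$ has diagonal $(4/5,1/5)$ and off-diagonal entry $2\bar h(1/t)/5$.

Take $j=\lfloor\log_4n\rfloor$ and $k=\lceil2^{-j}n\rceil$. Then $0\le\bar h(1/t_n)\le1/k$, and $\bar h(1/(st_n))=0$ eventually for each fixed $s\in[0.9,1.1]\setminus\{1\}$. Thus (B) holds pointwise. However, $1/\hat t_n$ is a uniform order statistic, so $k^{1/2}(2^j/\hat t_n-1)$ is asymptotically standard normal. As $k^{-1/2}=o(1/j)$, so is $k^{1/2}\bar h(1/\hat t_n)$. By the conditioning above, this term is asymptotically independent of $Z_n$. Hence $k^{1/2}\Delta_n\to\sqrt2\,U$ weakly, with $\Var(U_{12})=4/25$. The proof of Theorem \ref{th:main} then yields the limits stated there with $\sqrt2\,U$ in place of $U$.
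\end{enumerate}
\end{remark}

\section{Convergence of eigenprojections}\label{sec:main}

We begin with the two identities.

\begin{lemma}\label{lem}
Let $A,\hat A$ be symmetric matrices, and let $P,\hat P$ be orthogonal projections that commute with $A$ and $\hat A$, respectively. Put
\[
 S=2P-I,\quad \hat S=2\hat P-I,\quad G=SA,\quad \hat G=\hat S\hat A,\quad \Delta=\hat A-A,\quad D=\hat P-P.
\]
Then
\begin{equation}\label{eq:lin}
 GD+D\hat G=\tfrac12(\Delta-S\Delta\hat S),
\end{equation}
and, for every orthogonal projection $Q$,
\begin{equation}\label{eq:quad}
 \ip A{P-Q}=\ip G{(Q-P)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $2D=\hat S-S$ and $S^2=\hat S^2=I$, so \eqref{eq:lin} follows from
\[
 SA(\hat S-S)+(\hat S-S)\hat S\hat A=SA\hat S-A+\hat A-S\hat A\hat S=\Delta-S\Delta\hat S.
\]
Since $PG=GP=AP$ and $GS=A$,
\[
 \tr\big(G(Q-P)^2\big)=\tr\big(G(P+Q-2PQ)\big)=\tr(GP-GSQ)=\tr(AP-AQ).\qedhere
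\]
\end{proof}

Let $\Sigma_\infty=\sum_{j=1}^r\mu_j\Pi_j$ be the spectral decomposition, with $\mu_1>\cdots>\mu_r\ge0$. For $J\subset\{1,\ldots,r\}$, let $P_{n,J}$ and $\hat P_{n,J}$ project onto the span of those $v_m^{(n)}$ and $\hat v_m^{(n)}$, respectively, for which $\lambda_m\in\{\mu_j:j\in J\}$.

\begin{theorem}\label{th:main}
Under (B), weakly and jointly for all $J\subset\{1,\ldots,r\}$,
\begin{align}
 k^{1/2}(\hat P_{n,J}-P_{n,J})&\to W_J:=\sum_{j\in J}\sum_{\ell\notin J}\frac{\Pi_jU\Pi_\ell+\Pi_\ell U\Pi_j}{\mu_j-\mu_\ell},\label{eq:projlim}\\
 k\ip{\Sigma_n}{P_{n,J}-\hat P_{n,J}}&\to \rho_J:=\sum_{j\in J}\sum_{\ell\notin J}\frac{\|\Pi_jU\Pi_\ell\|_{HS}^2}{\mu_j-\mu_\ell}.\label{eq:risklim}
\end{align}
\end{theorem}

\begin{proof}
Put $s_j=1$ for $j\in J$ and $s_j=-1$ otherwise. Let $S=\sum_js_j\Pi_j$, $S_n=2P_{n,J}-I$ and $\hat S_n=2\hat P_{n,J}-I$. Take a real polynomial $q$ with $q(\mu_j)=s_j$ for all $j$. Then $q(\Sigma_n)\to q(\Sigma_\infty)=S$, and the symmetric matrix $q(\Sigma_n)-S_n$ has the eigenvalues $q(\lambda_m^{(n)})-q(\lambda_m)\to0$. Hence $S_n\to S$. In the same way $\hat S_n\to S$ in probability, because $\hat\Sigma_n\to\Sigma_\infty$ in probability.

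Let $D_n=k^{1/2}(\hat P_{n,J}-P_{n,J})$. For $A=\Sigma_n+I$ and $\hat A=\hat\Sigma_n+I$, identity \eqref{eq:lin} reads
\[
 L_n(D_n)=\tfrac12k^{1/2}(\Delta_n-S_n\Delta_n\hat S_n),\qquad
 L_n(H):=S_n(\Sigma_n+I)H+H\hat S_n(\hat\Sigma_n+I).
\]
The linear maps $L_n$ on $\R^{d\times d}$ converge in probability to the map $L$ that multiplies each block $\Pi_jH\Pi_\ell$ by
\[
 s_j(\mu_j+1)+s_\ell(\mu_\ell+1).
\]
This number has modulus at least 2 if $s_j=s_\ell$, and equals $s_j(\mu_j-\mu_\ell)\ne0$ otherwise. So $L$ is invertible. Since inversion is continuous, Theorem \ref{th:clt} and Slutsky's lemma give, jointly in $J$,
\[
 D_n\to L^{-1}\big(\tfrac12(U-SUS)\big)=L^{-1}\Big(\sum_{j,\ell:\,s_j\ne s_\ell}\Pi_jU\Pi_\ell\Big)=W_J.
\]
By \eqref{eq:quad} with $A=\Sigma_n$, the left-hand side of \eqref{eq:risklim} equals $\ip{S_n\Sigma_n}{D_n^2}$. It therefore converges, jointly with $D_n$, to
\[
 \ip{S\Sigma_\infty}{W_J^2}=\sum_{j,\ell}s_j\mu_j\|\Pi_jW_J\Pi_\ell\|_{HS}^2
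 =\sum_{j\in J}\sum_{\ell\notin J}(\mu_j-\mu_\ell)\|\Pi_jW_J\Pi_\ell\|_{HS}^2=\rho_J.\qedhere
\]
\end{proof}

\begin{remark}
For the singletons $J=\{j\}$, \eqref{eq:projlim} is Theorem 3.1 of \cite{D25}. The limit is written there with the opposite sign. The law is the same, because $U$ and $-U$ have the same distribution. With our sign the convergence also holds jointly with $k^{1/2}\Delta_n\to U$.
\end{remark}

\section{PCA projections and their excess risk}\label{sec:pca}

\subsection{A spectral gap in the limit}

The optimal projection in the limit model is unique if and only if $\lambda_p>\lambda_{p+1}$. In this case Theorem \ref{th:main} contains Corollaries 4.1 and 4.2 of \cite{D25}.

\begin{cor}\label{cor:gap}
Assume (B) and $\lambda_p>\lambda_{p+1}$, and let $J=\{j:\mu_j\ge\lambda_p\}$. Then
\[
 k^{1/2}(\hat P_n-P_n)\to W_J\qquad\text{and}\qquad k\EE_n\to\rho_J
\]
weakly, jointly for all such $p$.
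\end{cor}

\begin{proof}
By Weyl's inequality, $\lambda_p^{(n)}>\lambda_{p+1}^{(n)}$ and $\hat\lambda_p^{(n)}>\hat\lambda_{p+1}^{(n)}$ with probability tending to 1. Then $P_n=P_{n,J}$ and $\hat P_n=\hat P_{n,J}$.
\end{proof}

\subsection{Arbitrary spectra}

Without a gap, Lemma \ref{lem} still bounds the excess risk. The next result is Corollary 4.3 of \cite{D25}. We deduce it from the pathwise inequality \eqref{eq:path}, which has the same shape as the bounds in expectation in \cite[Section 2.3]{RW20}. Put $\lambda_0^{(n)}=\infty$, $\lambda_{d+1}^{(n)}=-\infty$ and $1/0=\infty$. Let $a$ and $b$ be the first and the last index $m$ with $\lambda_m=\lambda_p$.

\begin{cor}
Under (B), for every choice of the maximizers,
\begin{align}
 \EE_n&=O_P\bigg(\min_{1\le i\le p<j\le d+1}\Big\{\frac{k^{-1}}{\lambda_{i-1}^{(n)}-\lambda_{p+1}^{(n)}}+\frac{k^{-1}}{\lambda_p^{(n)}-\lambda_j^{(n)}}+\lambda_i^{(n)}-\lambda_{j-1}^{(n)}\Big\}\bigg),\label{eq:b1}\\
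 \EE_n&=O_P\Big(k^{-1}+\min\big(k^{-1/2},\,\lambda_a^{(n)}-\lambda_b^{(n)}\big)\Big).\label{eq:b2}
\end{align}
\end{cor}

\begin{proof}
We may assume $K>0$. Let $c=(\lambda_p^{(n)}+\lambda_{p+1}^{(n)})/2$, $g_m=|\lambda_m^{(n)}-c|$ and $\delta=\|\Delta_n\|_{op}=O_P(k^{-1/2})$. Choose the eigenbases so that their first $p$ vectors span the ranges of $P_n$ and $\hat P_n$. Apply Lemma \ref{lem} to these projections, with $A=\Sigma_n-cI$ and $\hat A=\hat\Sigma_n-cI$. Then $Gv_m^{(n)}=g_mv_m^{(n)}$, and by Weyl's inequality all eigenvalues of $\hat G$ are at least $-\delta$.

The vector $x_m=Dv_m^{(n)}=\frac12(\hat S-S)v_m^{(n)}$ has norm at most 1. Multiplying \eqref{eq:lin} by $(v_m^{(n)})^\top$ from the left and by $x_m$ from the right gives $(g_m-\delta)\|x_m\|^2\le\delta\|x_m\|$, and thus $g_m\|x_m\|\le2\delta$. As $P_n$ and $\hat P_n$ have the same trace, \eqref{eq:quad} yields
\begin{equation}\label{eq:path}
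 \EE_n=\ip G{D^2}=\sum_{m=1}^dg_m\|x_m\|^2\le\sum_{m:\,g_m>0}\min\Big(g_m,\frac{4\delta^2}{g_m}\Big).
\end{equation}

Fix $i\le p<j$ and put $\gamma=\min(\lambda_{i-1}^{(n)}-\lambda_{p+1}^{(n)},\lambda_p^{(n)}-\lambda_j^{(n)})$. If $m<i$, or $m\ge j$, or $j=p+1$, then $g_m\ge\gamma/2$. In all other cases, $\lambda_m^{(n)}$ and $c$ both lie in $[\lambda_{j-1}^{(n)},\lambda_i^{(n)}]$. Hence, whenever $\gamma>0$,
\[
 \EE_n\le d\big(8\delta^2/\gamma+\lambda_i^{(n)}-\lambda_{j-1}^{(n)}\big),
\]
which proves \eqref{eq:b1}. For $i=a$ and $j=b+1$, $\gamma$ is eventually bounded away from 0. Since \eqref{eq:path} also gives $\EE_n\le2d\delta$, we obtain \eqref{eq:b2}.
\end{proof}

\section{Local risk processes}\label{sec:local}

Identity \eqref{eq:quad} holds for every projection $Q$, so it also describes the risk near the optimum. Assume $\lambda_p>\lambda_{p+1}$, take $J$ as in Corollary \ref{cor:gap}, and put $\Pi=\sum_{j\in J}\Pi_j$ and $S=2\Pi-I$. The local parameters of \cite{D25} are the skew-symmetric matrices that map the range of $\Pi$ into its kernel and vice versa. They form the space
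\[
 \MM=\{B\in\R^{d\times d}:B^\top=-B,\ SB=-BS\}.
\]
For a function $f$ on $\PP_p$, $Q\in\PP_p$ and $B\in\MM$, let
\[
 \Lambda_n(f,Q;B):=k\big(f(\mathrm e^{-B/\sqrt k}\,Q\,\mathrm e^{B/\sqrt k})-f(Q)\big).
\]
The following theorem combines Theorems 5.1 and 5.3 of \cite{D25}.

\begin{theorem}
Assume (B) and $\lambda_p>\lambda_{p+1}$. Then, weakly with respect to uniform convergence on compact sets of $B\in\MM$,
\begin{align*}
 \Lambda_n(M_n,P_n;B)&\to\ip{\Sigma_\infty}{B^2S},&
 \Lambda_n(\hat M_n,P_n;B)&\to\ip{\Sigma_\infty}{B^2S}+2\ip U{\Pi B},\\
 \Lambda_n(\hat M_n,\hat P_n;B)&\to\ip{\Sigma_\infty}{B^2S},&
 \Lambda_n(M_n,\hat P_n;B)&\to\ip{\Sigma_\infty}{B^2S}-2\ip U{\Pi B}.
\end{align*}
With $b_{im}=v_i^\top Bv_m$ and $u_{im}=v_i^\top Uv_m$,
\begin{equation}\label{eq:coord}
 \ip{\Sigma_\infty}{B^2S}=-\sum_{i\le p<m}(\lambda_i-\lambda_m)b_{im}^2,\qquad
 \ip U{\Pi B}=\sum_{i\le p<m}u_{im}b_{im}.
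\end{equation}
The limit of $\Lambda_n(\hat M_n,P_n;\cdot)$ has the unique maximizer $B=SW_J$. At this point it equals $\rho_J$, and $\ip{\Sigma_\infty}{B^2S}=-\rho_J$.
\end{theorem}

\begin{proof}
Since $P_n\to\Pi$, uniformly on compact sets
\[
 H_n:=k^{1/2}\big(\mathrm e^{-B/\sqrt k}P_n\mathrm e^{B/\sqrt k}-P_n\big)\to\Pi B-B\Pi=SB.
\]
By \eqref{eq:quad} and the definition of $\hat M_n$,
\begin{align*}
 \Lambda_n(M_n,P_n;B)&=-\ip{(2P_n-I)\Sigma_n}{H_n^2},\\
 \Lambda_n(\hat M_n,P_n;B)&=\frac Kk\big(\Lambda_n(M_n,P_n;B)+\ip{k^{1/2}\Delta_n}{H_n}\big).
\end{align*}
As $(SB)^2=-B^2$ and $\ip U{\Pi B-B\Pi}=2\ip U{\Pi B}$, Theorem \ref{th:clt} gives the first two limits. The other two follow on exchanging $(\Sigma_n,P_n)$ and $(\hat\Sigma_n,\hat P_n)$. This changes the sign of $\Delta_n$, and the factor $K/k\to1$ is immaterial.

For $B\in\MM$ we have $b_{mi}=-b_{im}$, and $b_{im}=0$ unless exactly one index exceeds $p$. This gives \eqref{eq:coord}. The $b_{im}$ with $i\le p<m$ are free coordinates on $\MM$, and $2u_{im}b_{im}-(\lambda_i-\lambda_m)b_{im}^2$ is maximal exactly at $b_{im}=u_{im}/(\lambda_i-\lambda_m)$. These are the coordinates of $SW_J\in\MM$. Inserting them into \eqref{eq:coord} gives the stated values.
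\end{proof}

\end{document}
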